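\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\br}{\mathbb{R}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\dt}{\,\mathrm{d}t}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weighted endpoint bounds for the gradient of the maximal function]{Weighted and sparse endpoint bounds for the gradient of the maximal function}
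\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the centered Hardy--Littlewood maximal operator satisfies $\norm{\nabla Mf}_{L^1(w)}\leq C\norm{\nabla f}_{L^1(w)}$ for every $A_1$ weight $w$ in every dimension. This answers the weighted form of a question of P. Haj\l asz and J. Onninen. We also obtain an estimate for arbitrary weights and a pointwise sparse bound for $\nabla Mf$.

The main point is that, up to a summable error, the slope of $Mf$ persists over all distances below a fixed fraction of the optimal radius. This lets us apply to $\nabla Mf$ the passage from Carleson conditions to dual estimates and disjoint sets, in the form given by T. S. H\"anninen.
\end{abstract}
\maketitle

\section{}

We work with real-valued functions on $\br^d$, $d\geq1$. We write $\av{f}_S$ for the Lebesgue average of $f$ over a set $S$, and $\av{f}_{q,S}:=\av{|f|^q}_S^{1/q}$.

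\begin{definition}[Maximal function and $A_1$ weights]
Let
$$
Mf(x):=\sup_{r>0}\av{|f|}_{B(x,r)},\qquad M_qf(x):=\sup_{r>0}\av{f}_{q,B(x,r)}.
$$
A positive locally integrable function $w$ is an {\it $A_1$ weight} if $Mw\leq Cw$ almost everywhere. The least such $C$ is denoted by $[w]_{A_1}$.
\end{definition}

\begin{definition}[Carleson and sparse coefficients]
Fix a finite Borel measure $\mu$ and a countable family $\cs$ of Borel sets. Numbers $\lambda_S\geq0$, $S\in\cs$, are called {\it Carleson} if $\sum_{S\in\cs'}\lambda_S\leq\mu(\bigcup_{S\in\cs'}S)$ whenever $\cs'\subseteq\cs$. They are called {\it sparse} if $\lambda_S\leq\mu(E_S)$ for some pairwise disjoint measurable sets $E_S\subseteq S$.
\end{definition}

Building on work of I. E. Verbitsky \cite{verbitsky} and L. E. Dor \cite{dor}, T. S. H\"anninen \cite{hanninen} proved two facts in this generality:
\begin{itemize}
\item The Carleson condition is equivalent to the dual estimate
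\begin{equation}\label{dual}
\sum_{S\in\cs}\lambda_Sc_S\leq\int\sup_{S\in\cs}c_S1_S\dmu\qquad\text{for all }c_S\geq0.
\end{equation}
The proof applies the Carleson condition to each level set of the supremum and then uses the distribution formula.
\item If $\mu$ has no atoms, then Carleson coefficients are sparse.
\end{itemize}
We apply this scheme, with $\mathrm d\mu=|\nabla f|\,\mathrm dx$, to the regularity of the maximal function.

J. Kinnunen \cite{kinnunen} showed that $|\nabla Mf|\leq M(|\nabla f|)$. By B. Muckenhoupt's theorem \cite{muckenhoupt}, this gives $\norm{\nabla Mf}_{L^p(w)}\leq C\norm{\nabla f}_{L^p(w)}$ for $w\in A_p$ and $1<p<\infty$. The argument breaks down at $p=1$. P. Haj\l asz and J. Onninen \cite[Question 1]{ho} asked whether the estimate survives for $p=1$ and $w=1$.

On the line, positive answers are due to H. Tanaka \cite{tanaka} for the uncentered operator and to O. Kurka \cite{kurka} for the centered one. In higher dimensions, uncentered operators were treated by H. Luiro \cite{luiro} for radial functions and by J. Weigt \cite{weigt} for cubes. The centered operator in the plane was settled in a recent preprint of OpenAI \cite{openai}, and a subsequent preprint of Z. Long \cite{long} gives endpoint gradient bounds for centered convex maximal operators. We therefore claim no novelty for the case $w=1$.

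The case $p=1$, $w\in A_1$ has, to our knowledge, remained open, even on the line. We have not seen it posed in print, but it is the missing endpoint of the scale above.

\begin{remark}
The unweighted estimate bounds the total mass of $\nabla Mf$, but it does not prevent the mass generated by large balls from collecting on thin sets, where a weight can be large. Since $f\mapsto\nabla Mf$ is not sublinear, one cannot decompose $f$ to get around this.
\end{remark}

\begin{theorem}[Endpoint gradient bound for $A_1$ weights]\label{thm_a1}
Let $w\in A_1$, and let $f\in W^{1,1}_{\mathrm{loc}}(\br^d)$ with $f,|\nabla f|\in L^1(w)$. Then $Mf\in W^{1,1}_{\mathrm{loc}}(\br^d)$ and
$$
\int|\nabla Mf|\,w\leq C_d\,[w]_{A_1}^2\int|\nabla f|\,w.
$$
\end{theorem}

This is a consequence of the following theorem, in which $\cd$ denotes the dyadic cubes.

\begin{theorem}[Arbitrary weights and sparse domination]\label{thm_main}
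Let $1<q<\infty$, $p:=q/(q-1)$, and $f\in W^{1,1}(\br^d)$. Then $Mf\in W^{1,1}_{\mathrm{loc}}(\br^d)$, and the following assertions hold.
\begin{enumerate}[label=(\roman*)]
\item For every measurable $w\geq0$,
\begin{equation}\label{main}
\int|\nabla Mf|\,w\leq C_d\,p\int|\nabla f|\,M_qw.
\end{equation}
\item There are pairwise disjoint sets $E_Q\subseteq3Q$, and functions $b_Q\geq0$ that vanish outside $Q$ and satisfy $\av{b_Q}_{p,Q}\leq1$, such that almost everywhere
$$
|\nabla Mf|\leq C_d\,p\,\Big(|\nabla f|+\sum_{Q\in\cd}\frac{b_Q}{|Q|}\int_{E_Q}|\nabla f|\Big).
$$
\end{enumerate}
\end{theorem}

\begin{remark}
(a) The usual sparse bound for $M(|\nabla f|)$ integrates $|\nabla f|$ over overlapping cubes. In (ii) the domains of integration are disjoint, which is why the bound is effective in $L^1$.

(b) Let $X$ be a Banach function space such that $M$ has finite norm $\mathfrak m$ on the associate space $X'$. Then $\norm{\nabla Mf}_X\leq C_d\mathfrak m^2\norm{\nabla f}_X$ for $f\in W^{1,1}$. Indeed, for $0\leq h\in X'$, Rubio de Francia's weight $w=\sum_{n\geq0}(2\mathfrak m)^{-n}M^nh$ satisfies $w\geq h$, $\norm{w}_{X'}\leq2\norm{h}_{X'}$ and $[w]_{A_1}\leq2\mathfrak m$. This covers spaces such as $L\log L$, on which $M$ itself is unbounded.

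(c) We do not decide whether $M_qw$ can be replaced by $Mw$ in \eqref{main}, nor whether the power of $[w]_{A_1}$ is optimal.
\end{remark}

The proof has five steps. The first three owe much to the planar argument of \cite{openai}. That paper contains discounted mean-zero errors, balanced kernels, concentration of shell mass in one cap, and the summation of runs of scales by means of direction labels. Moment identities for optimal balls appear earlier in \cite{luiro}. We prove all that we use in $\br^d$. The new ingredients are the persistence estimate of Proposition \ref{prop_local}(ii), the control of its error in $L^p$ and against weights, and the last two steps, which carry out H\"anninen's scheme.

Implied constants depend only on $d$. We let $\cd_k$ be the dyadic cubes of side $l(Q)=2^k$, and set
$$
Q^t:=\{y:\operatorname{dist}(y,Q)<t\,l(Q)\},\qquad L:=20d,\qquad N:=4d+4.
$$
We write $\hat v:=v/|v|$, with $\hat0$ a fixed unit vector. To an exponent $p\geq2$ we associate $\gamma:=1/(4Np)$.

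Until the passage to the limit in the fourth step, $f\in C_c^\infty(\br^d)$ may change sign, $g:=\nabla f$, and
$$
u(x,r):=\av{f}_{B(x,r)},\qquad M_{a,b}f(x):=\max_{2^a\leq r\leq2^b}u(x,r)
$$
for integers $a\leq b$. The function $M_{a,b}f$ is Lipschitz and compactly supported. At a point of differentiability,
\begin{equation}\label{envelope}
\nabla M_{a,b}f(x)=\nabla_xu(x,r)=\av{g}_{B(x,r)}\quad\text{for every maximizing radius }r,
\end{equation}
because $M_{a,b}f-u(\cdot,r)$ has a minimum at $x$.

\subsection*{First step: Splitting the gradient into an aligned part and dipoles}

\begin{lemma}[Alignment]\label{lem_align}
Let $a\in\mathbb Z$. There are bounded vector fields $h_P$, indexed by the dyadic cubes with $l(P)\geq2^a$, such that $h_P$ vanishes outside $P^{2L}$, $\int h_P=0$, $\sum_P|h_P|\lesssim|g|$, and the following holds. For $k\geq a$ let $G_k:=g-\sum_{l(P)\leq2^k}h_P$. Then each $Q\in\cd_k$ has a unit vector $e_Q$ with
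$$
\big|G_k-|G_k|e_Q\big|\leq|G_k|/100\quad\text{almost everywhere on }Q^{2L}.
$$
\end{lemma}

\begin{proof}
Let $\epsilon:=100^{-2}/16$ and $G_{a-1}:=g$. Given $G_{k-1}$, consider all families $(h_P)_{P\in\cd_k}$ with the stated supports and means that satisfy
\begin{equation}\label{admissible}
\Big|G_{k-1}-\sum_{P\in\cd_k}h_P\Big|+\epsilon\sum_{P\in\cd_k}|h_P|\leq|G_{k-1}|\quad\text{almost everywhere.}
\end{equation}
Only finitely many cubes are involved, and these families form a nonempty, bounded, closed, convex subset of a Hilbert space. Hence one of them minimizes $\norm{G_{k-1}-\sum h_P}_1$. This defines $G_k$.

Suppose that the essential range of $\hat G_k$ on $Q^{2L}\cap\{G_k\neq0\}$ contains two points at distance greater than $1/100$. By selecting equal masses with directions close to these points, we find a nonzero function $0\leq\omega\leq|G_k|1_{Q^{2L}}$ such that $v:=\int\hat G_k\omega/\int\omega$ has $|v|\leq1-2\epsilon$. Add $(\hat G_k-v)\omega$ to $h_Q$. Then $|h_Q|$ grows by at most $2\omega$, and $|G_k|$ drops by at least $2\epsilon\omega$. This preserves \eqref{admissible} and contradicts minimality, so $e_Q$ exists. Summing \eqref{admissible} over $k$ gives $\epsilon\sum_P|h_P|\leq|g|$.
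\end{proof}

For $l(Q)\geq2^a$ define
$$
\alpha_Q:=\sum_{P:\ l(P)\leq l(Q),\ P^{2L}\cap Q^{2L}\neq\emptyset}\Big(\frac{l(P)}{l(Q)}\Big)^\gamma\norm{h_P}_1.
$$
A given $P$ occurs for boundedly many $Q$ of each size, and $P^{2L}\subseteq Q^{7L}$ for all of them. Therefore, for all $c_Q\geq0$, we have an estimate of the form \eqref{dual}:
\begin{equation}\label{alpha}
\sum_Q\alpha_Qc_Q\lesssim p\int|g|\sup_Qc_Q1_{Q^{7L}}.
\end{equation}

\subsection*{Second step: Persistence of the slope at a single scale}

\begin{lemma}[Most shells carry their mass in one cap]\label{lem_shell}
Let $Q$ be a unit cube, $\nu$ a finite measure, and $0<4\eta\leq\rho\leq1$. There is a set $X\subseteq Q$ with $|X|\lesssim\eta\rho^{1-N}$ and the following property. If $x\in Q\setminus X$, $r\in[1,2]$ and $\nu(B(x,r-\eta))\leq1$, then some $z\in\partial B(x,r)$ satisfies
$$
\nu(\Sigma\setminus B(z,\rho))\lesssim\rho,\qquad\text{where }\Sigma:=B(x,r+\eta)\setminus B(x,r-\eta).
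$$
\end{lemma}

\begin{proof}
Cover $Q^3$ by $O(\rho^{-d})$ cubes $P$ of diameter $\rho/4$ from one grid. Let $\rho'$ be their side, and let $\tau:=\rho^{d+1}$. For integers $1\leq i\leq1+1/\tau$ with $i\tau\leq\nu(P)$, let
$$
R_{P,i}(x):=\inf\{t>0:\nu(P\cap B(x,t))\geq i\tau\}.
$$
If $P$ and $P'$ do not touch, there are a unit vector $v$ and a number $c$ such that $v\cdot y\leq c$ on $P$ and $v\cdot y\geq c+\rho'$ on $P'$. Replace $x$ by $x+tv$ with $t>0$, and let $\Delta:=t^2+2t(v\cdot x-c)$. Then $|x-y|^2$ changes by at least $\Delta$ for $y\in P$, and by at most $\Delta-2t\rho'$ for $y\in P'$. Hence $R_{P,i}^2-R_{P',i'}^2$ increases by at least $2t\rho'$. By Fubini's theorem,
$$
|\{x\in Q:|R_{P,i}(x)-R_{P',i'}(x)|\leq2\eta\}|\lesssim\eta/\rho.
$$
Let $X$ be the union of these $O(\rho^{-4d-2})$ sets.

Take $x$ and $r$ as in the statement, and call $P$ heavy if $\nu(P\cap\Sigma)\geq\tau$. For a heavy $P$, the least $i$ with $i\tau>\nu(P\cap B(x,r-\eta))$ is admissible and gives $|R_{P,i}(x)-r|\leq\eta$. Since $x\notin X$, any two heavy cubes touch. Thus they all lie in a ball $B(z,\rho)$ with $z\in\partial B(x,r)$. The other cubes contribute $O(\tau\rho^{-d})=O(\rho)$.
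\end{proof}

\begin{proposition}[Monotonicity and persistence]\label{prop_local}
Let $p\geq2$, let $Q$ be a unit cube, and let $e$ be a unit vector. Suppose that $g=G+H$ on $Q^{10}$, where $|G-|G|e|\leq|G|/20$ and $H=\sum_ih_i$ is a finite sum of integrable fields. Suppose that each $h_i$ is assigned a size $l_i\in(0,1]$, and that, if $l_i<1$, then $h_i$ has mean zero and support of diameter at most $5Ll_i$.

Then there is $\ce\colon Q\to[0,\infty]$ with $\norm{\ce}_{L^p(Q)}\lesssim\alpha:=\sum_il_i^\gamma\norm{h_i}_1$ such that the following hold for $x\in Q$ and $r\in[1,2]$.
\begin{enumerate}[label=(\roman*)]
\item If $r$ maximizes $u(x,\cdot)$ on $[1,2]$, then $e\cdot\nabla_xu(x,r)\geq-\ce(x)$.
\item If $r$ maximizes $u(x,\cdot)$ on $[1/2,4]$, then for every $0<s\leq1/4$,
$$
|\nabla_xu(x,r)|\leq\ce(x)+\frac Cs\big(M_{-1,2}f(x+se)-u(x,r)\big)_+.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
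By homogeneity, it suffices to obtain $\norm{\ce}_p\lesssim1$ when $\alpha\leq1$. (If $\alpha=0$, apply this to the multiples $nf$, divide by $n$, and take an infimum.) Let $j_0$ and $C_1$ be large dimensional constants. For $j\geq j_0$ set
$$
\delta_j:=2^{-j},\qquad\rho_j:=\delta_j^{1/N},\qquad T_j:=\rho_j^{-1/2},\qquad\nu_j:=\sum_{l_i\geq\delta_j^4}|h_i|.
$$
Then $\rho_jT_j=T_j^{-1}$ and $\norm{\nu_j}_1\leq\delta_j^{-4\gamma}\leq T_j$. If $|\Xi|\lesssim1$ and $|\Xi(y)-\Xi(y')|\lesssim|y-y'|^{1/2}/t$ with $0<t\leq1$, then $|\int\Xi\cdot h_i|\lesssim\min(1,l_i^{1/2}/t)\norm{h_i}_1$. Consequently,
\begin{equation}\label{test}
\Big|\int\Xi\cdot H\Big|\lesssim t^{-2\gamma},\qquad\sum_{l_i<\delta_j^4}\Big|\int\Xi\cdot h_i\Big|\lesssim\frac{\delta_j^2T_j}{t}.
\end{equation}

{\it The error function.} Apply Lemma \ref{lem_shell} with $\eta=400\delta_j$ and $\rho=\rho_j$ to the measure with density $(|G|+\nu_j)1_{Q^{10}}/(3T_j)$. Let $X_j$ be the resulting set, together with those $x\in Q$ for which
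$$
\int_{||y-x|-r_0|\leq2\delta_j}\nu_j(y)\,\mathrm dy>\rho_jT_j\quad\text{for }r_0=1\text{ or }r_0=2.
$$
By the lemma and Chebyshev's inequality, $|X_j|\lesssim\rho_j$. Let $J=J(x)\geq j_0$ be least such that $x\notin X_j$ for all $j\geq J$, and set $\ce:=C_1\delta_J^{-2\gamma}/|B(0,1)|$, with $\ce=\infty$ if there is no such $J$. Since $|\{J>j\}|\lesssim2^{-j/N}$ and $2\gamma p=1/(2N)$, we have $\norm{\ce}_p\lesssim1$.

Fix $x$ and $r$ as in (i), and let $B:=B(x,r)$, $Z:=\int_Bg$ and $\xi:=(y-x)/r$. Both assertions are trivial unless
\begin{equation}\label{large}
|Z|>C_1\delta_J^{-2\gamma},
\end{equation}
which we now assume.

{\it Balanced kernels.} Let $K_j$ be the average of $1_{B(x,t)}$ with respect to $t^{-d-1}\dt$ over an interval $I_j\ni r$ of length $\delta_j$. Thus $1_{B(x,r-\delta_j)}\leq K_j\leq1_{B(x,r+\delta_j)}$, and $K_j$ is $C/\delta_j$-Lipschitz. Let $Z_j:=\int K_jg$ and $m_j:=\int K_j|G|$. Then $Z_j\to Z$, and by \eqref{test},
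\begin{equation}\label{mass}
|Z_j-m_je|\leq m_j/20+C\delta_j^{-2\gamma}.
\end{equation}

Call $j$ interior if $r$ maximizes $u(x,\cdot)$ on $[r-\delta_j,r+\delta_j]$. For such $j$, the intermediate value theorem lets us choose $I_j$ so that $u(x,\cdot)$ has equal values at its endpoints. Since $\partial_tu(x,t)$ is a constant multiple of $t^{-d-1}\int_{B(x,t)}(y-x)\cdot g$, we get
\begin{equation}\label{moment}
\int K_j\,\xi\cdot g=0.
\end{equation}
Moreover, by the divergence theorem, $\int_{B(x',r')}S(y-x')\cdot g=0$ for every ball and every antisymmetric matrix $S$. For $z\in\partial B$, $\omega:=(z-x)/r$ and a unit vector $v$, put
$$
W_v(\xi):=v-(v\cdot\omega)\xi+S_v\xi,\qquad S_v\xi:=(v\cdot\xi)\omega-(\omega\cdot\xi)v.
$$
Then $S_v$ is antisymmetric and $W_v(\omega)=0$. Therefore, for interior $j$,
\begin{equation}\label{affine}
v\cdot Z_j=\int K_jW_v(\xi)\cdot g,\qquad|W_v(\xi)|\leq3|y-z|.
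\end{equation}

Suppose that $j\geq J$ is interior and $|Z_{j+1}|\leq T_j$. By \eqref{mass}, $m_{j+1}\leq2T_j$. Lemma \ref{lem_shell} then gives $z=z_j\in\partial B$ such that the shell $\Sigma_j$ of half-width $400\delta_j$ satisfies
\begin{equation}\label{cap}
\int_{\Sigma_j\setminus B(z_j,\rho_j)}(|G|+\nu_j)\lesssim T_j^{-1}.
\end{equation}
Subtract the identities \eqref{affine} for $j$ and $j+1$, with this $z$. Use the bound for $W_v$ in $B(z_j,\rho_j)$, use \eqref{cap} outside it, and use \eqref{test} for the pieces with $l_i<\delta_j^4$. This gives
$$
|Z_j-Z_{j+1}|\lesssim\rho_j(m_j+m_{j+1}+T_j).
$$
By \eqref{mass} we get $m_j\lesssim T_j+\rho_jm_j$, so $m_j\lesssim T_j$ and $|Z_j-Z_{j+1}|\lesssim T_j^{-1}$.

{\it Proof of (i).} Let $j_1\leq\infty$ be the first interior index that is at least $J$; all later indices are interior too. If $J\leq j<j_1$, then $r$ is within $\delta_j$ of $1$ or $2$. The definition of $X_j$ and \eqref{test} then give $|\int(K_j-K_{j+1})H|\lesssim T_j^{-1}$. Hence
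\begin{equation}\label{ends}
\Big|\int K_jH\Big|\lesssim\delta_J^{-2\gamma}\qquad\text{for all finite }j\in[J,j_1].
\end{equation}
If $j_1=\infty$, then (i) follows by letting $j\to\infty$, because $e\cdot G\geq0$.

Otherwise, let $n\geq j_1$ be least with $|Z|\leq T_n/2$. The condition $|Z_{j+1}|\leq T_j$ holds for all large $j$. If it holds for all indices above some $j\geq n$, then $|Z_{j+1}-Z|\leq C\sum_{i>j}T_i^{-1}\leq1$, so it holds for $j$. By downward induction, for all $j\geq n$ we have \eqref{cap} and
\begin{equation}\label{converge}
|Z_j-Z|\lesssim T_j^{-1},\qquad m_j\lesssim|Z|+\delta_j^{-2\gamma}\lesssim T_j.
\end{equation}
If $n>j_1$, then $|Z|\geq T_n/4$, and so
\begin{equation}\label{small}
\delta_n^{-2\gamma}\leq T_n^{1/2}\leq4T_{j_0}^{-1/2}|Z|.
\end{equation}
Using \eqref{test} and \eqref{small} if $n>j_1$, and \eqref{ends} and \eqref{large} if $n=j_1$, we find that $|Z-\int K_nG|\leq|Z|/100$. It follows that
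\begin{equation}\label{cone}
e\cdot Z\geq|Z|/2,\qquad m_n\geq|Z|/2,
\end{equation}
which proves (i).

{\it Proof of (ii).} Now $j_1=J$. By \eqref{large} or \eqref{small}, the ratio $\delta_n^{-2\gamma}/|Z|$ is as small as we wish. It suffices to find $\kappa$ with $|\kappa|\leq2$ such that $u(x+se,r+\kappa s)-u(x,r)\gtrsim s|Z|$.

Let $B_t:=B(x+te,r+\kappa t)$ and $\xi_t:=(y-x-te)/(r+\kappa t)$. For any antisymmetric $S$ of norm at most $2$, differentiation along this path gives
$$
\frac{|B|}s\big(u(x+se,r+\kappa s)-u(x,r)\big)=\int\Xi\cdot g,
$$
where
$$
\Xi:=\frac1s\int_0^s\frac{|B|}{|B_t|}1_{B_t}(e+\kappa\xi_t+S\xi_t)\dt.
$$
The condition $y\in B_t$ reads $|y-x-te|^2-(r+\kappa t)^2<0$. This expression is quadratic in $t$, with leading coefficient $1-\kappa^2$. So $1_{B_t}(y)\neq1_{B_t}(y')$ only for $t$ in a set of measure $\lesssim(|y-y'|/|1-\kappa^2|)^{1/2}$, and hence
\begin{equation}\label{holder}
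|\Xi(y)-\Xi(y')|\lesssim s^{-1}|1-\kappa^2|^{-1/2}|y-y'|^{1/2}.
\end{equation}

First, let $s\geq100\delta_n$. Take $\kappa=1/2$ and $S=0$, so that $(e+\kappa\xi_t)\cdot G\geq|G|/3$ on $B_t$. On the support of $K_n$ we have $\xi\cdot G\leq2|G|$, and $\xi\cdot G\leq-|G|/6$ where $\xi\cdot e<-1/4$. By \eqref{moment} and \eqref{test}, $|\int K_n\xi\cdot G|\lesssim\delta_n^{-2\gamma}$. Together with \eqref{cone}, this gives
$$
\int_{\{\xi\cdot e\geq-1/4\}}K_n|G|\gtrsim|Z|.
$$
Every point that contributes to this integral lies in $B_t$ for $s/2\leq t\leq s$, because $|y-x-te|^2-(r+t/2)^2\leq5\delta_n-t/2+t^2<0$. Thus $\int\Xi\cdot G\gtrsim|Z|$. Since $|\int\Xi\cdot H|\lesssim s^{-2\gamma}\leq\delta_n^{-2\gamma}$, this case is complete.

Next, let $s<100\delta_n$. Choose $j\geq n$ with $50\delta_j<s\leq100\delta_j$, and drop the index from $\delta_j,\rho_j,T_j,z_j$. Take $S=S_e$, and choose
$$
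\kappa\in[-e\cdot\omega-6\rho,\,-e\cdot\omega-3\rho]\quad\text{with}\quad|1-\kappa^2|\geq\rho.
$$
We compare $\Xi$ with $\Xi':=K_jW_e(\xi)$, and claim that
\begin{equation}\label{compare}
\int|\Xi-\Xi'|\,(|G|+\nu_j)\lesssim\rho T=T^{-1}.
\end{equation}
Both fields vanish outside $B(x,r+400\delta)$. On $B(x,r-400\delta)$ they differ by $O(\rho)$, and the mass there is $O(T)$. On $\Sigma_j\setminus B(z,\rho)$ we use \eqref{cap}. On $B(z,\rho)$ we have $|\Xi'|\lesssim\rho K_j$ and $|\Xi|\lesssim\frac\rho s\int_0^s1_{B_t}\dt$, so only the integral of $|\Xi||G|$ needs attention. For $y\in B(z,\rho)\cap B_t$,
$$
|y-x|\leq|y-x-te|+t\,e\cdot\frac{y-x}{|y-x|}<r+t(\kappa+e\cdot\omega+2\rho)\leq r-\rho t.
$$
Apply \eqref{converge} with the index $i\geq j$ for which $\rho t/2<\delta_i\leq\rho t$. It gives $\int_{B(x,r-\rho t)}|G|\lesssim T+(\rho t)^{-2\gamma}$. The average of this over $0<t<s$ is $O(T)$, since $\rho s\geq\delta^2$. This proves \eqref{compare}.

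By \eqref{holder} and \eqref{test}, the pieces with $l_i<\delta^4$ contribute $O(\delta T^2)=O(T^{-1})$ to $\int(\Xi-\Xi')\cdot g$. By \eqref{affine}, \eqref{converge} and \eqref{cone}, we conclude that $\int\Xi\cdot g=e\cdot Z+O(T^{-1})\geq|Z|/4$.
\end{proof}

\subsection*{Third step: The Carleson condition}

The next estimate is a local, signed form of the unweighted inequality. In the plane it is proved in \cite{openai}. We include a proof for all $d$, so that our results do not depend on the preprints cited above.

\begin{proposition}[Carleson condition for the gradient]\label{prop_carleson}
If $Q$ is a cube and $2^a\leq2^b\leq l(Q)$, then
$$
\int_{Q^2}|\nabla M_{a,b}f|\lesssim\int_{Q^4}|g|.
$$
\end{proposition}

\begin{proof}
It suffices to prove $\norm{\nabla M_{a,b}f}_1\lesssim\norm g_1$. Indeed, one then applies this to $\zeta(f-\av f_{Q^4})$, where $\zeta$ is a cutoff between $Q^3$ and $Q^4$, and uses Poincar\'e's inequality. We may assume $a<b$. We use the first step with $p=2$, so that $\sum_Q\alpha_Q\lesssim\norm g_1$.

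{\it Smoothing.} Let $\psi$ be a smooth, radially nonincreasing probability density that is positive exactly on $B(0,1/2)$. Let
$$
\psi_k:=2^{-kd}\psi(2^{-k}\cdot),\qquad\Psi_{n,k}:=\psi_n*\dots*\psi_{k+1},\qquad\phi_n:=\Psi_{n,-\infty}.
$$
The kernels $\Psi_{n,k}$, $-\infty\leq k<n$, are radially nonincreasing, vanish outside $B(0,2^n)$, and have gradient $O(2^{-n(d+1)})$. Put
$$
f_k:=\phi_k*f,\qquad g_k:=\nabla f_k=\psi_k*g_{k-1},\qquad\bar g_k(x):=\av{|g_k|}_{B(x,L2^k)}.
$$
We record three estimates.

Let $Q\in\cd_n$, $n\geq a$ and $i\leq n$. Since $\norm{\phi_i*h_P}_1\lesssim\min(1,2^{-i}l(P))\norm{h_P}_1$, we have
\begin{equation}\label{smooth}
\int_{Q^L}|g_i-\phi_i*G_n|\lesssim2^{\gamma(n-i)}\alpha_Q.
\end{equation}
On $Q^L$ we have $\phi_n*|G_n|\leq2|\phi_n*G_n|$. Using \eqref{smooth} for $i$ and then for $n$, we get, for $z\in Q$,
\begin{equation}\label{fine}
\int_{B(z,(L-2)2^n)}|g_i|\lesssim|Q|\,\bar g_n(z)+2^{\gamma(n-i)}\alpha_Q.
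\end{equation}

Next, let $O_k(x)$ be the oscillation of $u(x,\cdot)$ on $(0,2^{k+1}]$. Write
$$
f-f_k(x)=(f_k-f_k(x))+\sum_{i<k}(f_i-f_{i+1}).
$$
On $B(x,2^{k+1})$, the first term is $\lesssim2^{k-kd}\int_{B(x,3\cdot2^k)}|g_{k-1}|$. For the other terms we have $|f_i-f_{i+1}|(y)\lesssim2^{i-id}\int_{B(y,2^{i+1})}|g_{i-1}|$. Since $M1_{B(z,2^{i+1})}(x)\lesssim2^{id}(2^i+|x-z|)^{-d}$, it follows that
\begin{equation}\label{osc}
O_k(x)\lesssim\sum_{i<k}2^i\int_{B(x,3\cdot2^k)}\frac{|g_i(z)|}{(2^i+|x-z|)^d}\,\mathrm dz.
\end{equation}

Finally, for $Q\in\cd_k$ let $D_Q:=\min_{|v|=1}\int_{Q^L}|g_k||\hat g_k-v|^2$. Fix $n_0$ with $2^{n_0-1}>2L$, so that $\Psi_{k+n_0,k}\gtrsim2^{-kd}$ on $B(0,2L2^k)$. Taking $v=\hat g_{k+n_0}(x)$ shows that $D_Q\lesssim|Q|(\Psi_{k+n_0,k}*|g_k|-|g_{k+n_0}|)(x)$ for each $x\in Q$. Hence
\begin{equation}\label{quadratic}
\sum_QD_Q\lesssim\sum_k(\norm{g_k}_1-\norm{g_{k+n_0}}_1)\lesssim\norm g_1.
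\end{equation}

{\it Direction labels.} Let $\theta:=10^{-5}$ and $\ell_b:=0$. For $k=b,b-1,\dots,a$ define
\begin{gather*}
S_k:=\{g_k\neq0,\ |g_k|\geq\bar g_k/6,\ |\hat g_k-\ell_k|>\theta\},\\
\ell_{k-1}:=\psi_k*\big(\ell_k+1_{S_k}(\hat g_k-\ell_k)\big).
\end{gather*}
Then $|\ell_k|\leq1$, and
$$
\int\ell_{k-1}\cdot g_{k-1}-\int\ell_k\cdot g_k=\int_{S_k}|g_k|(1-\ell_k\cdot\hat g_k)\geq\frac{\theta^2}2\int_{S_k}|g_k|.
$$
By telescoping,
\begin{equation}\label{stops}
\sum_{k=a}^b\int_{S_k}(|g_k|+\bar g_k)\lesssim\norm g_1.
\end{equation}
We have $\ell_k=\sum_{n=k+1}^b\Psi_{n,k}*(1_{S_n}(\hat g_n-\ell_n))$. Therefore, for $a\leq k<b$,
\begin{equation}\label{labels}
2^k|\nabla\ell_k(x)|+|\ell_k(x)-\ell_{k+1}(x)|+\sup_{|y-x|\leq L2^k}|\ell_k(y)-\ell_k(x)|\lesssim\sigma_k(x),
\end{equation}
where $\sigma_k(x):=\sum_{n=k+1}^b2^{k-n}2^{-nd}|S_n\cap B(x,(L/2+1)2^n)|$. From now on, $k$ runs over $a\leq k<b$. If $k<n$ and $z\in Q\in\cd_n$, then \eqref{osc} and \eqref{fine} give
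\begin{align*}
\int_{B(z,(L/2+1)2^n)}(|g_k|+2^{-k}O_k)&\lesssim\sum_{i\leq k}2^{i-k}(k-i+1)\int_{B(z,(L-2)2^n)}|g_i|\\
&\lesssim|Q|\,\bar g_n(z)+2^{\gamma(n-k)}\alpha_Q.
\end{align*}
By Fubini's theorem and \eqref{stops},
\begin{equation}\label{cost}
\sum_k\int\sigma_k(|g_k|+2^{-k}O_k)\lesssim\sum_n\int_{S_n}\bar g_n+\sum_Q\alpha_Q\lesssim\norm g_1.
\end{equation}

The labels are also accurate: with $\beta_k:=(|\hat g_k-\ell_k|-\theta)_+^2$, we claim that
\begin{equation}\label{accurate}
\sum_k\int|g_k|\beta_k\lesssim\norm g_1.
\end{equation}
If $x\notin S_k$ and $|g_k(x)|\beta_k(x)>0$, then $|g_k(x)|<\bar g_k(x)/6$. Multiply the inequality
$$
\beta_k(x)\leq3\beta_k(y)+3|\hat g_k(x)-\hat g_k(y)|^2+3|\ell_k(x)-\ell_k(y)|^2
$$
by $|g_k(x)||g_k(y)|/\bar g_k(x)$, average over $y\in B(x,L2^k)$, and integrate over such $x$. In the middle term, for $x\in Q\in\cd_k$, compare both directions with the minimizer in $D_Q$. We obtain
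$$
\int_{S_k^c}|g_k|\beta_k\leq\frac12\int|g_k|\beta_k+C\sum_{Q\in\cd_k}D_Q+C\int|g_k|\sigma_k.
$$
Since $\beta_k\leq4$, the claim follows from \eqref{quadratic}, \eqref{stops} and \eqref{cost}.

{\it Negative derivatives.} Fix a unit vector $e$, and let $\Lambda(v):=|v|-v\cdot e$. Put
$$
\chi_k:=\min\{1,(2-\Lambda(\ell_k)/\theta)_+\},\qquad U_k:=M_{k,k+1}f.
$$
We claim that
\begin{equation}\label{negative}
\sum_k\int\chi_k(\partial_eU_k)_-\lesssim\norm g_1.
\end{equation}
Let $Q\in\cd_k$ contain a point where $\chi_k>0$. If $|e_Q-e|\leq1/25$, then Proposition \ref{prop_local}(i), rescaled, gives $\int_Q(\partial_eU_k)_-\lesssim\alpha_Q$.

Otherwise, on $Q^{11}$ the direction of $\phi_k*G_k$ is at distance at least $1/50$ from $e$, so that $\Lambda(\phi_k*G_k)\geq|\phi_k*G_k|/5000$. On the same set, \eqref{labels} gives
$$
\Lambda(g_k)\leq|g_k|(4\theta+2\beta_k^{1/2}+C\sigma_k)\leq|g_k|(5\theta+C\beta_k+C\sigma_k).
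$$
As $5\theta<1/5000$, these two bounds and \eqref{smooth} yield
$$
\int_{Q^{10}}|G_k|\lesssim\int_{Q^{11}}|\phi_k*G_k|\lesssim\alpha_Q+\int_{Q^{11}}|g_k|(\beta_k+\sigma_k).
$$
The right side also bounds $\int_Q(\partial_eU_k)_-$, by Proposition \ref{prop_local}(i) with $G=0$ and with $G_k1_{Q^{10}}$ as an extra piece of size one. Summing over $Q$ and using \eqref{cost} and \eqref{accurate} proves \eqref{negative}.

{\it Summing runs of scales.} A run of a set $I\subseteq\{a,\dots,b-1\}$ is a maximal interval $[m,n]$ of integers in $I$. Let
$$
\Phi_I:=\sum_{[m,n]\text{ run of }I}(M_{m,n+1}f-f_n).
$$
Deleting an index $k$ from a run $[m,n]$ changes $\Phi_I$ by at most $2O_k$. Indeed, $f_i(x)$ is an average of values $u(x,r)$ with $r\leq2^i$, so a run ending at $k-1$ or $k$ contributes at most $O_k$ in absolute value. If $k<n$, we also have $0\leq M_{m,n+1}f-M_{k+1,n+1}f\leq O_k$.

Let $I(x,t):=\{k:\chi_k(x)>t\}$ and $\Phi(x):=\int_0^1\Phi_{I(x,t)}(x)\dt$. The function $\Phi$ is Lipschitz with compact support. By the preceding paragraph, the dependence of $I(x,t)$ on $x$ contributes at most $2\sum_kO_k|\nabla\chi_k|$ to $|\partial_e\Phi|$. An index $k$ ends a run for a set of $t$ of measure $(\chi_k-\chi_{k+1})_+$, where $\chi_b:=0$. Let $k(x)$ be the least index with $U_k(x)=M_{a,b}f(x)$. By \eqref{envelope}, almost everywhere
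\begin{align*}
\partial_e\Phi\geq{}&\chi_{k(x)}|\partial_eM_{a,b}f|-2\sum_k\chi_k(\partial_eU_k)_-\\
&-\sum_k(\chi_k-\chi_{k+1})_+|g_k|-2\sum_kO_k|\nabla\chi_k|.
\end{align*}
Since $\int\partial_e\Phi=0$, the estimates \eqref{labels}, \eqref{cost} and \eqref{negative} give
$$
\int\chi_{k(x)}(x)|\partial_eM_{a,b}f(x)|\,\mathrm dx\lesssim\norm g_1.
$$
For each $x$, we have $\chi_{k(x)}(x)=1$ for all $e$ in a spherical cap of fixed radius. Integrating over $e$ completes the proof.
\end{proof}

\subsection*{Fourth step: The dual estimate via the distribution formula}

Persistence implies a weak reverse H\"older inequality for the part of the gradient that comes from large balls. We use it on the Whitney cubes of the level sets of $Mw$. Combining such inequalities with level sets is in the spirit of Z. Shen's argument \cite{shen}.

\begin{lemma}[Persistence excludes narrow peaks and pits]\label{lem_rh}
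Let $V$ be Lipschitz, let $\ce\geq0$, and let $B:=B(x,2t)$. Suppose that $|\nabla V(y)|\lesssim s^{-1}\osc_{B(y,s)}V+\ce(y)$ for almost every $y\in B$ and all $0<s\leq t/4$. Then
$$
\osc_{B(x,t)}V\lesssim\av{|V-c|}_B+t\av\ce_{2d,B}\qquad\text{for every }c\in\br.
$$
\end{lemma}

\begin{proof}
We may take $x=0$, $t=1$ and $c=0$. Let $y_0\in B$ maximize $(2-|y|)^d|V(y)|$, and let $s:=(2-|y_0|)/8$. Then $|V|\leq2^d|V(y_0)|$ on $B(y_0,2s)$, and so $|\nabla V|\lesssim|V(y_0)|/s+\ce$ on $B(y_0,s)$. For $0<\epsilon<1$, Morrey's inequality on $B(y_0,\epsilon s)$ gives
$$
|V(y_0)|\leq\av{|V|}_{B(y_0,\epsilon s)}+C\epsilon|V(y_0)|+C\norm\ce_{L^{2d}(B)}.
$$
Fix $\epsilon$ so small that the middle term can be absorbed, and multiply by $(2-|y_0|)^d$.
\end{proof}

Fix $a<b$. Let $F:=|\nabla M_{a,b}f|$, let $r(x)$ be the smallest maximizing radius, and let $\Gamma_k(x):=\av{|g|}_{B(x,2^{k+2})}$.

\begin{proposition}[Pointwise bound between two scales]\label{prop_point}
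Let $p\geq4d$ and $q:=p/(p-1)$. There is $\ce^*\geq0$ such that $\int\ce^*w\lesssim p\int|g|M_qw$ for all $w\geq0$, and such that, for almost every $x$ and all integers $i,k$ with $2^i<r(x)\leq2^k$,
$$
F(x)\lesssim\av{|\nabla M_{a,\min(b,k)}f|}_{B(x,2^{i+1})}+\Gamma_i(x)+\Gamma_k(x)+\ce^*(x).
$$
\end{proposition}

\begin{proof}
For $a\leq m<b$, define $\ce_m$ on each $Q\in\cd_m$ by Proposition \ref{prop_local}, rescaled, with $G=G_m$ and $e=e_Q$. Thus $\av{\ce_m}_{p,Q}\lesssim\alpha_Q/|Q|$. Let
$$
\ce_m^*(x):=\sup_{t\leq2^m}\av{\ce_m}_{2d,B(x,t)},\qquad\ce^*:=\Gamma_a+\Gamma_b+\sum_m\ce_m^*.
$$
As $p\geq4d$, the maximal theorem gives $\av{\ce_m^*}_{p,Q}\lesssim\av{\ce_m}_{p,3Q}$ for $Q\in\cd_m$, uniformly in $p$. By H\"older's inequality and \eqref{alpha},
$$
\int\ce^*w\lesssim\int|g|Mw+\sum_Q\alpha_Q\av w_{q,3Q}\lesssim p\int|g|M_qw.
$$

Let $a':=\max(a,i)$, $b':=\min(b,k)$, $V:=M_{a',b'}f$ and $B:=B(x,2^{i+1})$. By \eqref{envelope}, $F(x)=|\nabla V(x)|$. Consider a point $y\in B$ where $V$ is differentiable, and a maximizing radius $r$ there. If $r\leq2^{a'+1}$ or $r\geq2^{b'-1}$, then $|\nabla V(y)|\lesssim\Gamma_{a'}(x)+\Gamma_{b'}(x)$. Otherwise, Proposition \ref{prop_local}(ii) applies at a scale $2^m$ with $a'+1\leq m\leq b'-2$. Hence the hypothesis of Lemma \ref{lem_rh} holds with $t=2^i$ and
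$$
\ce(y):=\Gamma_{a'}(x)+\Gamma_{b'}(x)+\sum_{a'<m<b}\ce_m(y).
$$
Using that hypothesis at $x$ with $s=2^i/4$, and then the lemma, we get
$$
F(x)\lesssim2^{-i}\inf_c\av{|V-c|}_B+\Gamma_i(x)+\Gamma_k(x)+\ce^*(x).
$$
Finally, $0\leq(M_{a,b'}f-V)(y)\leq\int_0^{2^i}\av{|g|}_{B(y,t)}\dt$, and the average of this over $B$ is $\lesssim2^i\Gamma_i(x)$. Poincar\'e's inequality for $M_{a,b'}f$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(i)]
Since $M_qw$ increases with $q$, we may assume $p\geq4d$. First let $f$ be smooth as above, and let $0\leq w\in C_c(\br^d)$, $w\neq0$.

Let $\Omega_n:=\{Mw>2^n\}$ for $n\in\mathbb Z$, and let $\cw_n$ consist of the maximal dyadic cubes $Q$ with $Q^8\subseteq\Omega_n$. These cubes partition $\Omega_n$ and satisfy $\av w_Q\lesssim2^n$, and the sets $Q^4$ have bounded overlap. Each cube of $\cw_{n+1}$ lies in a cube of $\cw_n$. Let $l_n(x)$ be the side of the cube of $\cw_n$ that contains $x$, or zero if there is none. The sets
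$$
Y_n:=\{x:l_{n+1}(x)<r(x)\leq l_n(x)\}\subseteq\Omega_n
$$
partition $\br^d$.

Let $Q\in\cw_n\cap\cd_k$ meet $Y_n$, and let $V:=M_{a,\min(b,k)}f$. On $(Y_n\cap Q)\setminus\Omega_{n+1}$ we have $w\leq2^{n+1}$ and $F=|\nabla V|$. On each cube $R\in\cw_{n+1}$ with $R\subseteq Q$, we use Proposition \ref{prop_point} with $2^i=l(R)$. This gives
\begin{align*}
\int_{Y_n\cap Q}Fw\lesssim{}&2^n\int_Q|\nabla V|+2^n\sum_R|R|\big(\av{|\nabla V|}_{R^2}+\av{|g|}_{R^4}+\av{|g|}_{Q^4}\big)\\
&+\int_{Y_n\cap Q}\ce^*w.
\end{align*}
By bounded overlap and Proposition \ref{prop_carleson}, the first line on the right is $\lesssim2^n\int_{Q^4}|g|$. We sum over $Q$ and $n$ and use the distribution formula:
\begin{equation}\label{truncated}
\int|\nabla M_{a,b}f|\,w\lesssim\sum_n2^n\int_{\{Mw>2^n\}}|g|+\int\ce^*w\lesssim p\int|g|M_qw.
\end{equation}

Now let $f\in W^{1,1}(\br^d)$. Replacing $f$ by $|f|$, we may assume $f\geq0$. By the Sobolev embedding, $f\in L^s$ for some $s>1$, so $Mf$ is locally integrable. If test functions converge to $f$ in $W^{1,1}$, then their truncated maximal functions converge uniformly to $M_{a,b}f$. Also, $M_{-n,n}f\uparrow Mf$. Hence \eqref{truncated} with $w=|\varphi|$ implies
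\begin{equation}\label{weak}
\Big|\int Mf\operatorname{div}\varphi\Big|\lesssim p\int|\nabla f|\,M_q|\varphi|\qquad\text{for all }\varphi\in C_c^1(\br^d;\br^d).
\end{equation}
Thus $\nabla Mf$ is a Radon measure, and \eqref{main} holds for $0\leq w\in C_c$, and therefore for indicators of bounded open sets $O$. As $|O|\to0$, the functions $M_q1_O\leq1$ tend to zero in measure. By dominated convergence, $\nabla Mf$ is absolutely continuous.

A bounded, compactly supported $w$ is the limit in $L^{2q}$ of uniformly bounded continuous functions with a common compact support. Their images under $M_q$ converge in $L^{2q}$ too, so \eqref{main} holds for $w$. The general case follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_a1}]
By the reverse H\"older inequality \cite[Theorem 2.3]{hp}, there is $q>1$ with $p=q/(q-1)\lesssim[w]_{A_1}$ such that $\av w_{q,Q}\leq2\av w_Q$ for all cubes $Q$. Hence $M_qw\lesssim[w]_{A_1}w$, and it remains to extend \eqref{main} to the present $f$.

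We have $w\geq c_w(1+|x|)^{-d}$. Together with the local Sobolev embedding, this shows that $Mf$ is locally integrable. Let $f_R:=\zeta(\cdot/R)|f|\in W^{1,1}$, where $\zeta$ is a radially nonincreasing cutoff equal to one near the origin. Then $Mf_R\uparrow Mf$, and $\nabla f_R\to\nabla|f|$ in $L^1(w)$. For every ball $B$ we have $M_q1_B\leq C_{B,w}\,w$. So \eqref{weak} passes from $f_R$ to $f$. The rest of the preceding proof applies inside each fixed ball, with a multiple of $|\nabla f|w$ as the integrable majorant.
\end{proof}

\subsection*{Fifth step: From the dual estimate to pairwise disjoint sets}

The Carleson condition is visibly stable under convex combinations and limits. We therefore construct Carleson coefficients first, and convert them to disjoint sets only at the end.

\begin{proof}[Proof of Theorem \ref{thm_main}(ii)]
Let $\mathrm d\mu:=|\nabla f|\,\mathrm dx$. Carleson coefficients are taken with respect to $\mu$ and the sets $3Q$, $Q\in\cd$. Let $\ck$ be the set of $v\in L^1$ such that $|v|$ is bounded by a finite sum $\sum_Qv_Q$, where $v_Q\geq0$ vanishes outside $Q$ and the numbers $\lambda_Q:=|Q|\av{v_Q}_{p,Q}$ are Carleson. This set is convex.

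Let $w\in L^\infty$, and take finitely many cubes $Q$. Assign each point of $\bigcup3Q$ to a cube $Q$ whose triple contains it and for which $\av w_{q,Q}$ is largest. The $\mu$-measures $\lambda_Q$ of the resulting disjoint sets are Carleson. Choosing $v_Q$ to be extremal in H\"older's inequality, and then enlarging the finite family, we see that
$$
\sup_{v\in\ck}\int vw\geq\int\sup_{Q\in\cd}\av w_{q,Q}1_{3Q}\dmu\gtrsim\int M_qw\dmu.
$$
By \eqref{main} and the Hahn--Banach theorem, $v:=|\nabla Mf|/(C_dp)$ lies in the $L^1$-closure of $\ck$ if $C_d$ is large enough.

Take $v^n\to v$ with $|v^n|\leq\sum_Qv_Q^n$ and Carleson coefficients $\lambda_Q^n$. Along a subsequence, $v_Q^n\to v_Q$ weakly in $L^p$ for every $Q$. By Fatou's lemma, the numbers $\lambda_Q:=|Q|\av{v_Q}_{p,Q}$ are Carleson.

Let $0\leq\varphi\in C_c$ and $0<\delta<1$. The cubes with $l(Q)>1/\delta$ contribute at most $\delta^{d/q}\norm\varphi_q\,\mu(\br^d)$ to $\sum_Q\int v_Q^n\varphi$. By \eqref{dual}, those with $l(Q)<\delta$ contribute at most
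$$
\sum_{l(Q)<\delta}\lambda_Q^n\sup_Q\varphi\leq\int\sup_{|y-x|\leq2\sqrt d\,\delta}\varphi(y)\dmu(x).
$$
Only finitely many of the remaining cubes meet the support of $\varphi$. Letting $n\to\infty$ and then $\delta\to0$ gives $\int v\varphi\leq\int\varphi\dmu+\sum_Q\int v_Q\varphi$. Hence $v\leq|\nabla f|+\sum_Qv_Q$ almost everywhere.

Since $\mu$ has no atoms, H\"anninen's theorem provides pairwise disjoint sets $E_Q\subseteq3Q$ with $\lambda_Q\leq\int_{E_Q}|\nabla f|$. We conclude by setting $b_Q:=|Q|v_Q/\lambda_Q$ if $\lambda_Q>0$, and $b_Q:=0$ otherwise.
\end{proof}

\end{document}
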